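\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\del}{\backslash}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L_\Gamma}
\newcommand{\QQ}{\mathcal Q_\Gamma}

\title[Excluded minors]{The excluded minors for lift matroids and quasi-graphic matroids over a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A graph whose edges are labelled by a group $\Gamma$ gives rise to a lift matroid, a frame matroid and, between them, a family of quasi-graphic matroids. Brettell, Campbell, Funk and Mayhew conjectured that when $\Gamma$ is finite, every minor-closed class of such matroids has finitely many excluded minors. In this paper we disprove the conjecture for every non-trivial group: the class of all these matroids has infinitely many excluded minors and contains an infinite antichain. On the other hand, we prove that for every finite abelian group $\Gamma$, the class of lift matroids of $\Gamma$-labelled graphs has finitely many excluded minors.
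\end{abstract}

\maketitle

\section{Introduction}
For matroid terminology we refer to Oxley \cite{Oxley}, and for walls, tangles and tree-width to \cite{Diestel}. Let $\Gamma$ be a group. A {\sl $\Gamma$-labelled graph} is an oriented graph $G$ with an element of $\Gamma$, its {\sl gain}, on each edge. The gain of a walk is the product of the gains of its edges, inverted on edges traversed backwards. A cycle is {\sl balanced} if its gain is the identity, and a subgraph is balanced if all its cycles are.

Divide the unbalanced cycles of $G$ into sets $\mathcal C_L$ and $\mathcal C_F$ so that each cycle in $\mathcal C_L$ meets each cycle in $\mathcal C_F$. By \cite{BFS}, there is a matroid on $E(G)$ in which a set is dependent exactly when it contains a balanced cycle, two cycles in $\mathcal C_L$, or a connected subgraph with two cycles. We call $G$, with this division, a {\sl framework} of the matroid, and let $\QQ$ denote the class of all such matroids. They are quasi-graphic in the sense of \cite{GGW18}. When $\mathcal C_L=\emptyset$ we obtain the frame matroid of $G$, and when $\mathcal C_F=\emptyset$ we obtain its {\sl lift matroid} $L(G)$. Let $\LL$ denote the class of these lift matroids. Both $\LL$ and $\QQ$ are minor-closed \cite{BFS,Zas91}. (A framework with an unbalanced loop gives a lift matroid or a frame matroid.)

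As an analogue of Rota's Conjecture, Brettell, Campbell, Funk and Mayhew \cite[Section 1.1]{BCFM} conjectured

\begin{conj}\label{conj}
If $\Gamma$ is finite, then every minor-closed subclass of $\QQ$ has finitely many excluded minors.
\end{conj}

Equivalently, $\QQ$ has finitely many excluded minors and contains no infinite antichain. The restriction to frame matroids had been conjectured in \cite{FMN}. We show that both halves of Conjecture \ref{conj} are false.

\begin{thm}\label{negative}
Let $\Gamma$ be a non-trivial group. Then
\begin{itemize}
\item $\QQ$ has infinitely many excluded minors, and
\item $\QQ$ contains an infinite antichain.
\end{itemize}
\end{thm}

The examples depend on mixing $\mathcal C_L$ and $\mathcal C_F$. For lift matroids we prove

\begin{thm}\label{main-thm}
For every finite abelian group $\Gamma$, the class $\LL$ has finitely many excluded minors.
\end{thm}

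When $|\Gamma|=2$ this is the class of even-cycle matroids. Finiteness of $\Gamma$ is necessary \cite{DFP}, and the class of all lifted-graphic matroids also has infinitely many excluded minors \cite{CG}. Walsh \cite{Walsh} records Theorem \ref{main-thm} as expected but unproved. For elementary abelian groups it would follow from the theorems on finite fields announced by Geelen, Gerards and Whittle \cite{GGW14}, which we do not use.

Our starting point is the method by which Chen \cite{Chen} showed that the matroids that are graphic or bicircular lift have finitely many excluded minors; see also \cite{DFGR}. Given a large excluded minor $M$, one represents two single-element deletions, shows that the two graphs agree up to Whitney switchings, copies the missing edge from one into the other, and checks the result against further minors of $M$. Here the two graphs need not be $2$-isomorphic and their gains need not agree. We show instead that, away from one separation of bounded order, all the relevant representations are described by a single labelling in a group of bounded size. We then choose the deleted edge to be irrelevant for that labelling. The examples for Theorem \ref{negative} are matroids for which the copying step fails.

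Section 2 contains preliminaries, and Theorem \ref{negative} is proved in Section 3. In Section 4 we bound the size of an excluded minor of $\LL$ in terms of its branch-width. Section 5 provides a theorem on linkages, which is used in Section 6 to bound the branch-width.

We obtain no explicit bound, and we do not settle Theorem \ref{main-thm} for non-abelian groups, where a Whitney switching can destroy a labelling.

\section{Preliminaries}
{\sl Switching} at a vertex multiplies the gains of the edges entering it by a fixed group element, and those of the edges leaving it by the inverse. This does not affect balance, and a balanced subgraph can be switched to have only trivial gains. The {\sl star} $\delta(v)$ is the set of non-loop edges at $v$. Cycles, bonds and stars give {\sl signed} vectors with entries $0,\pm1$. By Whitney's 2-Isomorphism Theorem, graphs with the same cycles are $2$-isomorphic, so after reorienting edges they have the same signed cycles and signed bonds. For sets in a matroid, write $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$ and $\lambda(X)=\sqcap(X,E-X)$.

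Outside Section 3, all groups are abelian and written additively, $\Gamma$ is finite, and $n=2|\Gamma|$. A $\Gamma$-labelled graph $H$ {\sl represents} $L(H)$. Since $\Gamma$ is abelian, every graph $2$-isomorphic to $H$ can be labelled to represent the same matroid. Let $r_H$ be the rank function of the cycle matroid $M(H)$. In $L(H)$ a set $X$ has rank $r_H(X)+u(X)$, where $u(X)$ is $0$ if $X$ is balanced and $1$ otherwise. In particular, every non-graphic restriction is unbalanced in every representation.

A {\sl chain} on $X$ is a vector $\phi\in\Z_n^X$. It has a boundary $\partial\phi\in\Z_n^{V(H)}$ and a gain in $\Gamma$. Let $h_H(\phi)\in\Z_n^{V(H)}\oplus\Gamma$ be this pair, and put $\langle X\rangle=h_H(\Z_n^X)$. We have $|\partial\Z_n^X|=n^{r_H(X)}$, and $X$ is unbalanced if and only if $\langle X\rangle$ contains a non-zero element of $0\oplus\Gamma$. For a subgroup $D$ of $\Z_n^{V(H)}$, the {\sl trace} of $X$ on $D$ is $\langle X\rangle\cap(D\oplus\Gamma)$.

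\begin{lem}\label{trace}
Let $(A,B)$ be a partition of $E(H)$ with $\partial\Z_n^A\cap\partial\Z_n^B\subseteq D$. For $X\subseteq A$ and $Y\subseteq B$, the value of $\sqcap(X,Y)$ in $L(H)$ is determined by the traces of $X$ and $Y$ on $D$.
\end{lem}

\begin{proof}
The traces determine $\partial\Z_n^X\cap\partial\Z_n^Y$, and which of $X,Y,X\cup Y$ are balanced.
\end{proof}

\begin{lem}\label{boundary}
If $(A,B)$ is a partition of a matroid in $\LL$ with $\lambda(A)\le k$, then in some representation $A$ and $B$ share at most $9(k+1)$ vertices.
\end{lem}

\begin{proof}
Choose a representation with the fewest shared vertices. Form a bipartite graph whose nodes are the components of $A$ and of $B$, and whose edges are the shared vertices. Its cycle rank is the connectivity of $A$ in $M(H)$, which is at most $k+1$. It has no bridge, since a cut-vertex can be split. It has no path of three nodes of degree two, since a Whitney switching on two of them would save two shared vertices. The bound follows.
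\end{proof}

Fix a tangle of large order in a graph $G$. A set of vertices or edges is {\sl $c$-small} if it lies in the small side of a separation of order at most $c$. The least such $c$ is a matroid rank function on $V(G)$ \cite{GM10}. The tangle induces a tangle after boundedly many vertices are deleted or identified, and we use the same words there. The {\sl large block} is the unique block that is not $1$-small.

When $G$ is $2$-connected, the maximal small sides of separations of order two partition $E(G)$. We call them {\sl pieces}. A piece has two {\sl ends}, and each of its edges lies on a path in the piece between the ends, called a {\sl terminal path}. Replacing each piece by an edge gives a simple $3$-connected graph, the {\sl torso}.

A large wall labelled by a finite group contains a large balanced wall. To see this, switch so that the rows have zero gains, and choose many columns with the same sequence of gains.

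\section{The Quasi-graphic Case}
In this section $\Gamma$ is any non-trivial group. We fix $g\neq1$ in $\Gamma$ and write the cyclic group generated by $g$ additively. Our construction is a variant of those of Chen and Whittle \cite{CW} and Chen and Geelen \cite{CG}. They change the bias of a spanning cycle, which can destroy the labelling. We realize the same kind of relaxation on two disjoint cycles, which leaves the labelling intact.

Let $k\ge9$, let $p$ be the largest odd integer below $k$, and let $q$ be the largest even integer below $k$. Take disjoint paths $P_1=x_0x_1\dots x_k$ and $P_2=y_0y_1\dots y_k$. Call $x_0,y_0,x_k,y_k$ {\sl terminals}. Let $Q_1$ be a path that begins
\[x_0,\ y_3,\ x_q,\ y_p,\ x_2,\ y_1,\ x_4,\ y_5,\]
continues alternately through the remaining non-terminal $x_j$ with $j$ even and $y_j$ with $j$ odd, and ends at $x_k$ or $y_k$ according as $k$ is even or odd. Let $Q_2$ be obtained from $Q_1$ by interchanging $x$ and $y$. Put $P=E(P_1\cup P_2)$ and $Q=E(Q_1\cup Q_2)$, and let $G_0$ be the union of the four paths. It is simple and bipartite, and all its non-terminals have degree four. Each edge of $Q$ joins $P_1$ to $P_2$, and each edge of $P$ joins $Q_1$ to $Q_2$.

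Give gain $g$ to the edges entering $x_k$, gain $-g$ to the edges entering $y_k$, and gain $0$ to all others. Obtain $G$ by identifying $x_0$ with $x_k$ and $y_0$ with $y_k$. Obtain $G'$ by identifying $x_0$ with $y_k$ and $y_0$ with $x_k$. Set $N_k:=L(G)$.

\begin{lem}\label{twist}
$N_k=L(G')$, and $P,Q$ are circuit-hyperplanes of $N_k$.
\end{lem}

\begin{proof}
Cycles of $G_0$ are circuits of both matroids. Let $X$ be a forest of $G_0$. An integer flow of $G$ on $X$ has boundary $\alpha(x_k-x_0)+\beta(y_k-y_0)$ in $G_0$, and has gain $(\alpha-\beta)g$. Now $X$ is dependent exactly when these flows form a lattice of rank two, or of rank one with zero gain. Consider the partition of the terminals given by the components of $X$. Checking the cases, $X$ is dependent exactly when the partition has one class, or is $x_0x_k|y_0y_k$, or is $x_0y_k|y_0x_k$, or is $x_0y_0|x_ky_k$ and $2g=0$. This condition is symmetric in $x_k$ and $y_k$, so $L(G)=L(G')$. It also shows that $P$ and $Q$ are circuits. They have size $2k=r(N_k)$, and adding an edge to either gives a spanning set.
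\end{proof}

\begin{lem}\label{cocircuits}
Every cocircuit $D$ of $N_k$ with $|D|\le4$ is the star in $G_0$ of a non-terminal, or the union of the stars of two terminals.
\end{lem}

\begin{proof}
As $P$ and $Q$ are complementary circuit-hyperplanes, $D$ has exactly two edges in each. No cycle of $G_0$ meets $D$ in just one edge, so $D$ is a union of bonds of $G_0$. These all have even size, so $D$ is a cut, say with shore $X$.

Suppose that $D$ misses $P_2$. We may assume $X\subseteq V(P_1)$. Then all edges of $Q$ at $X$ are in $D$, so $X$ is one non-terminal or two terminals. The same holds if $D$ misses another of the four paths.

So assume that $D$ meets each path once and $x_0\in X$. Direct each path away from its end in $X$. Then $X$ is closed under taking predecessors, and it suffices to show that the non-terminals induce a strongly connected digraph.

If $k$ is odd, then $y_0\in X$, and $Q_1,Q_2$ lead from $x_{k-1}$ to $y_1$ and from $y_{k-1}$ to $x_1$. If $k$ is even and $y_0\in X$, they lead from $y_{k-1}$ to $y_1$ and from $x_{k-1}$ to $x_1$. If $k$ is even and $y_k\in X$, there are directed walks through $y_1,y_5,y_3,y_{k-1}$ and through $x_{k-1},x_3,x_5,x_1$ in these orders. In each case the interior of each $P_i$ lies on a closed directed walk, and $Q_1$ joins the two interiors in both directions.
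\end{proof}

\begin{lem}\label{frameworks}
Let $N$ be a matroid of rank $2k$ with the same circuits and cocircuits of size less than $2k$ as $N_k$. If $N$ has a framework $H$, over any group, then $H$ can be chosen to be $G_0$ with its terminals identified in pairs. Moreover, each of $P,Q$ that is a cycle of $H$ is dependent in $N$.
\end{lem}

\begin{proof}
The matroid $N$ has no circuit or cocircuit of size less than four. If some vertex of $H$ is incident only with loops, then there is one such loop, it is in $\mathcal C_L$, and $\mathcal C_F=\emptyset$. We may then move it to another vertex. So assume that every vertex is incident with a non-loop edge. No circuit has a vertex of degree one, so the edges at each vertex contain a cocircuit. Since $|E(H)|=4k$ and $|V(H)|\ge r(N)=2k$, the graph $H$ is loopless and $4$-regular, and its stars are cocircuits. They are distinct, as four parallel edges would contain a circuit of size at most three.

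Every edge is in two stars, and each non-terminal of $G_0$ has a non-terminal neighbour. By Lemma \ref{cocircuits}, the stars of all $2k-2$ non-terminals therefore occur, and the other two stars partition the terminals into pairs.

A cycle of $G_0$ through at most one terminal is a circuit of $N$ and a cycle of $H$, so it is balanced. Take a spanning tree of $G_0$ in which the terminals are leaves. Its fundamental cycles are of this kind. Hence the gain in $H$ of a path of $G_0$ depends only on its ends. Now consider the two pairs of disjoint paths
\[x_0y_3y_4\dots y_k,\quad y_0x_3x_4\dots x_k\qquad\text{and}\qquad x_0y_3x_q\dots x_k,\quad y_0x_3y_q\dots y_k.\]
Each pair is a circuit of $N$. If $P$ or $Q$ is a cycle of $H$, then the pair with the same ends is also a cycle of $H$, and the two cycles have the same gain. So both are balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
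Let $M_P$, $M_Q$ and $M_k$ be obtained from $N_k$ by relaxing $P$, $Q$ and both, respectively. For $e\in P$ we have $M_k\del e=M_Q\del e$ and $M_k/e=M_P/e$, and symmetrically for $e\in Q$. So each proper minor of $M_k$ is a minor of $M_P$ or $M_Q$.

In $G$, the set $P$ consists of two disjoint unbalanced cycles. They are induced and together cover $V(G)$, so every other cycle meets both. Let $\mathcal C_F$ consist of these two cycles. The resulting matroid differs from $L(G)$ only in that $P$ is independent. Hence $M_P\in\QQ$.

Let $k$ be odd. The same argument for $Q$ in $G'$ gives $M_Q\in\QQ$. Suppose that $M_k$ has a framework, and choose it as in Lemma \ref{frameworks}. Since $P$ and $Q$ pair the terminals differently, one of them is a cycle, and so is dependent. This is false. Thus $M_k$ is an excluded minor of $\QQ$ for each odd $k\ge9$.

Let $k$ be even. Then $Q$ also consists of two induced unbalanced cycles covering $V(G)$. Putting all four cycles in $\mathcal C_F$ shows that $M_k\in\QQ$. Let $\mathcal K$ be the class of matroids obtained from members of $\LL$ by relaxing at most one circuit-hyperplane. This class is minor-closed and contains $M_P$ and $M_Q$.

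Suppose that $M_k$ is obtained in this way from $N\in\LL$, and apply Lemma \ref{frameworks} to a lift representation of $N$. Each of $P,Q$ is a single cycle or a union of two cycles, and in either case it is dependent in $N$. But both are bases of $M_k$, a contradiction. So the matroids $M_k$ with $k$ even are excluded minors of $\mathcal K$, and hence form an antichain.
\end{proof}

\section{The Bounded Branch-width Case}
From now on $M$ is an excluded minor of $\LL$. The class is closed under adding loops and coloops and under parallel and series extension, so $M$ is simple and cosimple. The argument in this section follows the plan of Geelen and Whittle \cite{GW}.

\begin{lem}\label{bounded}
The size of $M$ is bounded in terms of $\Gamma$ and the branch-width of $M$.
\end{lem}

\begin{proof}
Suppose that $M$ has branch-width at most $w$ and is very large. A long path in a branch-decomposition gives a long chain $A_1\subsetneq\dots\subsetneq A_t$ of proper subsets with $\lambda(A_i)\le w$. Put $B_i=E(M)-A_i$. We may assume that $A_1$ is large, and that for some $k\le w$ we have $\lambda(A_i)=k$ for all $i$ and $\lambda(X)\ge k$ whenever $A_1\subseteq X\subseteq A_t$. Indeed, cut the chain into many long blocks. Either one block has this property, or there is a long chain of smaller connectivity.

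A simple member of $\LL$ of rank at most $k$ has bounded size. So does a cosimple member of corank at most $k$, since non-empty stars in its representations have at least three edges. Hence there is $y\in A_1$ outside both the closure and the coclosure of $B_1$. Then $M\del y$ and $M/y$ have the same restriction to $B_1$, and the same contraction to $B_1$, as $M$.

Let $H_1,H_2$ represent $M\del y,M/y$. When working in these graphs we omit $y$ from $A_i$. After passing to a subchain, in each graph $u(A_i)$ and $u(B_i)$ do not depend on $i$.

By Tutte's Linking Theorem there is a partition $(C,D)$ of $A_t-A_1$, with $C$ independent and $D$ coindependent, such that $\lambda_{M/C\del D}(A_1)=k$. For $i<j$, let $C_{ij},D_{ij}$ be the parts of $C,D$ in $A_j-A_i$, and let $M_{ij}=M/C_{ij}\del D_{ij}$. Then $\lambda_{M_{ij}}(A_i)=k$, and $C_{ij}$ is skew to $A_i$ and to $B_j$. By the choice of $y$, the same holds in $M\del y$ and $M/y$.\\

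\noindent{\bf Claim 1.} {\sl There are a set $\mathcal U$ of bounded size and maps $\pi_i:2^{A_i}\to\mathcal U$ such that $\pi_j(X\cup C_{ij})=\pi_i(X)$, and such that for $X\subseteq A_j$ and $Y\subseteq B_j$, the value $\sqcap_M(X,Y)$ depends only on $\pi_j(X)$ and $Y$.}

\begin{proof}[Subproof]
Let $H\in\{H_1,H_2\}$. The set $C_{ij}$ is balanced. Otherwise $A_j$, and hence $A_i$, would be unbalanced, and $C_{ij}$ would not be skew to $A_i$. Also $u(A_i\cup C_{ij})=u(A_i)$ and $u(B_j\cup C_{ij})=u(B_j)$. Since $D$ is coindependent, $u(E(H)-D_{ij})=u(E(H))$.

Substituting these values into the rank formula shows the following in $M(H)$. The set $C_{ij}$ is independent and skew to $A_i$ and $B_j$, and
\[\sqcap(A_i,B_j\cup C_{ij})=\lambda(A_i)=\lambda(A_j)\le k+1.\]
Put $W_i=\partial\Z_n^{A_i}\cap\partial\Z_n^{B_i}$. Comparing sizes gives $W_i=\partial\Z_n^{A_i}\cap\partial\Z_n^{B_j\cup C_{ij}}$. So for $z\in W_i$ there is a unique chain $\phi$ on $C_{ij}$ with $z+\partial\phi\in\partial\Z_n^{B_j}$. The map $(z,\gamma)\mapsto(z,\gamma)+h_H(\phi)$ is an isomorphism from $W_i\oplus\Gamma$ to $W_j\oplus\Gamma$. It takes the trace of $X$ on $W_i$ to the trace of $X\cup C_{ij}$ on $W_j$. These isomorphisms are compatible, so we use them to identify the groups.

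Let $\pi_i(X)$ record whether $y\in X$, together with the trace of $X-y$, taken in $H_1$ if $y\notin X$ and in $H_2$ otherwise. If $y\in X$ then $\sqcap_M(X,Y)=\sqcap_{M/y}(X-y,Y)$. So the claim follows from Lemma \ref{trace}.
\end{proof}

Let $V_0$ be a fixed set of $9(k+1)$ vertices. Each representation of $M|A_i$ whose vertex set contains $V_0$ has a {\sl type}: the set of pairs $(\pi_i(X),\tau)$, where $X\subseteq A_i$ and $\tau$ is the trace of $X$ on $\Z_n^{V_0}$. There are boundedly many types, so for some $i<j$ the same types occur for $A_i$ and $A_j$.

By Lemma \ref{boundary}, the proper minor $M_{ij}$ has a representation in which $A_i$ and $B_j$ meet only in $V_0$. Replace its $A_i$-side by a representation of $M|A_j$ of the same type. Given $X\subseteq A_j$, there is $X'\subseteq A_i$ with $\pi_i(X')=\pi_j(X)$ and with the same trace. For $Y\subseteq B_j$, Lemma \ref{trace} shows that in the new graph $\sqcap(X,Y)$ equals
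\[\sqcap_{M_{ij}}(X',Y)=\sqcap_M(X'\cup C_{ij},Y)=\sqcap_M(X,Y).\]
So the new graph represents $M$, a contradiction.
\end{proof}

\section{Linkages}
In this section graphs are labelled by a finite abelian group $\Lambda$. A {\sl linkage of order $k$} is a subgraph whose components are $k$ paths, possibly trivial. Two linkages have the same {\sl pattern} if their paths have the same pairs of ends. They are {\sl equivalent} if corresponding paths also have the same gains. A vertex is {\sl essential} for $L$ if it is in every linkage equivalent to $L$. We prove

\begin{thm}\label{essential}
For all $\Lambda$ and $k$ there are $c$ and $\theta$ such that, for every tangle of order at least $\theta$ and every linkage $L$ of order at most $k$, the set of vertices essential for $L$ is $c$-small.
\end{thm}

The closest earlier work is Huynh's algorithm \cite{Huynh} for disjoint paths in $\Lambda$-labelled graphs, which finds a vertex that can be deleted. We need to control where such vertices lie, so we give a proof from the following known results.

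\begin{thm}\label{apaths}(\cite{CGGGLS}.)
For a set $A$ of vertices in a group-labelled graph, there are either $m$ disjoint $A$-paths with non-zero gain, or at most $2m-2$ vertices meeting all such paths.
\end{thm}

\begin{thm}\label{rooted}(\cite{MSW}.)
Let $|Y|\le r$, and consider a model of a grid that is large in terms of $r$. Suppose that no separation of order less than $|Y|$ has $Y$ on one side and a whole row on the other. Then in some $r\times r$ subgrid, the first $|Y|$ branch sets of the first column can be enlarged so that each contains a vertex of $Y$, leaving the rest of the model of the subgrid unchanged.
\end{thm}

\begin{thm}\label{unique}(\cite{GM21}.)
If a spanning linkage of order $k$ is the only linkage with its pattern, then the tree-width of the graph is bounded in terms of $k$.
\end{thm}

\begin{thm}\label{structure}(\cite{GM16}; see \cite[Theorem 1]{DKMW}.)
For each $t$ there is $\alpha$ with the following property. Let $G$ have no $K_t$-minor, and have a tangle of order at least $\alpha$. After deleting at most $\alpha$ vertices, $G$ is the edge-disjoint union of a graph $G_0$, embedded in a surface of Euler genus at most $\alpha$, and {\sl vortices}, which meet each other only in $G_0$. The vertices that a vortex shares with $G_0$ lie on the boundary of a disc, and the interiors of these discs avoid $G_0$ and each other. All but at most $\alpha$ vortices share at most three vertices with $G_0$. The other, {\sl large}, vortices are disjoint. Each has a path-decomposition of adhesion at most $\alpha$ whose $i$-th bag contains its $i$-th shared vertex. No vortex contains a large side of the tangle.
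\end{thm}

\begin{thm}\label{flat}(Flat Wall Theorem \cite{GM13,KTW}.)
For each $t$ there is $a$ such that, for all $r,s,N$, every sufficiently large wall $W$ in a graph $G$ satisfies one of the following.
\begin{itemize}
\item[(1)] There is a $K_t$-model that has no branch set in $V(A)-V(B)$, for any separation $(A,B)$ of order less than $t$ in the tangle of $W$.
\item[(2)] After deleting at most $a$ vertices, there are disjoint subgraphs $K_1,\dots,K_N$ as follows. The set $\Omega_i$ of vertices of $K_i$ incident with edges outside $K_i$ has a cyclic order for which $K_i$ has no two disjoint crossing $\Omega_i$-paths. Moreover, $K_i$ contains an $r$-subwall $W_i$ of $W$, and $s$ disjoint cycles each meeting every path from $W_i$ to $\Omega_i$.
\end{itemize}
\end{thm}

The usual form of (2) gives one large flat subwall. The $K_i$ are the parts of its compass inside disjoint discs around well separated subwalls.

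We use one simple observation repeatedly.

\begin{lem}\label{zerosum}
Let $L$ have order at most $k$, and let $J_1,\dots,J_N$ be disjoint subgraphs with $N\ge|\Lambda|^k$. Let $L_i\subseteq J_i$ be a linkage with the same pattern as $L\cap J_i$. Then replacing $L\cap J_i$ by $L_i$, for all $i$ in some non-empty set, gives a linkage equivalent to $L$.
\end{lem}

\begin{proof}
Each replacement adds a fixed element of $\Lambda^k$ to the list of gains, and some non-empty set of these elements has sum zero.
\end{proof}

\begin{lem}\label{gridpaths}
Let $\Sigma$ be a subgroup of $\Lambda$. Let $G$ contain a model of a grid, large in terms of $m$ and $r$, whose edges all have gains in $\Sigma$. Then one of the following holds.
\begin{itemize}
\item[(1)] There are a band of $r$ consecutive rows and $m$ disjoint paths with gains outside $\Sigma$. The paths meet the band only in their ends, which lie in its first or last row and in $2m$ distinct columns.
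\item[(2)] There is a set $Z$ of at most $8m$ vertices such that every cycle in the large block of $G-Z$ has gain in $\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Work modulo $\Sigma$. Use a subgrid with twice as many columns as rows. Let $a_i$ be an end of the edge of row $i$ between columns $2i-1$ and $2i$, and let $A$ be the set of all $a_i$.

Suppose that a set $Z$ of at most $8m$ vertices meets all non-zero $A$-paths. The rows and columns avoiding $Z$ contain a $2$-connected subgraph with zero gains that includes two vertices of $A$ and lies in the large block of $G-Z$. Grow it into that block by ears. Each ear extends to an $A$-path, so it has zero gain and can be switched to have only zero gains. Hence (2) holds.

Otherwise Theorem \ref{apaths} gives $4m$ disjoint non-zero paths with ends in $A$. Choose them with the fewest edges outside the rows. Suppose that they meet row $i$, but $a_i$ is not an end. Walk along that row from $a_i$ to the first path met. One of the two ways of continuing along that path is non-zero, which improves the choice. So the paths meet only $8m$ rows, and some band of $r$ rows is disjoint from them.

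For each end $a_i$, take a path $T_i$ that leaves the band along column $2i-1$, passes through $a_i$, and returns along column $2i$. The $T_i$ are disjoint. If one of the $4m$ paths joins $a_i$ to $a_j$, then it has a non-zero subpath that meets $T_i\cup T_j$ only in its ends. So its union with $T_i\cup T_j$ contains a non-zero path between ends of $T_i,T_j$. Each vertex lies in at most two of these $4m$ unions. A second application of Theorem \ref{apaths}, in the union of them all, gives (1).
\end{proof}

The next proof enlarges a subgroup in the manner of Geelen and Gerards \cite{GG}.

\begin{lem}\label{clique}
For all $\Lambda$ and $k$ there are $c<t$ such that the following holds. If $G$ has a $K_t$-model and $L$ has order at most $k$, then some separation $(A,B)$ of order at most $c$ has all essential vertices in $A$ and some branch set disjoint from $A$.
\end{lem}

\begin{proof}
A {\sl $\Sigma$-model} consists, after switching, of disjoint trees with zero gains, each containing a branch set, such that every two trees are joined by an edge of each gain in $\Sigma$. A large $\{0\}$-model exists. Indeed, by Ramsey's Theorem we may assume that the edges from earlier to later branch sets all have the same gain. Switch the later half to make the edges between the halves zero, and merge the two halves in pairs.

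Fix a rapidly decreasing sequence $p_1,p_2,\dots,p_{|\Lambda|}$ of large integers. Choose $\Sigma$ maximal such that there is a $\Sigma$-model with $p_{|\Sigma|}$ trees. Regard its trees as the branch sets of a grid and apply Lemma \ref{gridpaths}.

In case (1), many of the paths have the same gain $g\notin\Sigma$. Every element of the group $\Sigma'$ generated by $\Sigma$ and $g$ is the gain of a route that uses at most $|\Lambda|$ of these paths and the trees at their ends. So we can join other trees of the band by internally disjoint routes with all gains in $\Sigma'$. This gives a $\Sigma'$-model, contradicting the choice of $\Sigma$.

Thus (2) holds, with $|Z|$ much less than $p_{|\Sigma|}$. Let $K$ be the large block of $G-Z$, and replace the trees avoiding $Z$ by their intersections with $K$. Each path of $L-Z$ meets $K$ in a subpath or not at all. Let $Y_0$ consist of the ends of these subpaths and the vertices at which bridges of $K$ met by $L$ are attached. Then $|Y_0|\le2(k+|Z|)$.

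Choose a separation $(A,B)$ of $K$ with $Y_0\subseteq V(A)$ and some tree disjoint from $A$. Choose it of least order and then with $A$ maximal, and put $Y=V(A\cap B)$. Let $v\in V(B)-V(A)$. By maximality, Theorem \ref{rooted} applies to $Y$ in $B-v$. So the vertices of $Y$ lie in disjoint connected subgraphs of $B-v$, each containing a tree. We can therefore realize any pairing within $Y$.

Two paths in $K$ with the same ends have gains differing by an element of $\Sigma$, and we can correct this difference on the edge joining two trees. So the part of $L$ in $B$ can be replaced by paths with the same gains that avoid $v$. Now add to $A$ the set $Z$, the bridges of $K$ attached in $A$, and the other components of $G-Z$. This gives the required separation.
\end{proof}

A linkage is {\sl vital} if it is spanning and no other linkage is equivalent to it. We switch so that it has zero gains, and call the other edges {\sl chords}. It is {\sl clean} if no chord has both ends on the same path. Vitality and cleanness survive the deletion of any edge or vertex, which raises the order by at most one.

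In an embedded graph, the {\sl distance} between two sets is the least number of vertices on a curve that joins them and meets the graph only in vertices. Let $v$ be a vertex in the interior of a path of a clean linkage, and choose a side of the path. Follow a face at $v$ on that side until its boundary takes a chord, necessarily to another path. Cross that path and repeat. We call this {\sl walking across} the linkage from $v$.

\begin{lem}\label{surface}
Graphs embedded in a fixed closed surface and having a clean vital linkage of order at most $k$ have bounded tree-width.
\end{lem}

\begin{proof}
Suppose not. Contracting the paths of the linkage $L$ gives a loopless embedded graph with at most $k$ vertices. By Euler's formula, all but boundedly many faces are discs with exactly two chords on their boundaries; call these {\sl regular}. A large wall in a fixed surface has many large subwalls lying in disjoint discs. So there are examples with a disc $\Delta$ that contains only regular faces, contains no end of $L$, and has a vertex arbitrarily far from its boundary.\\

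\noindent{\bf Claim 1.} {\sl For each $m$, some example contains an $m\times m$ grid model with zero gains after switching. Its rows are subpaths of $L$, consecutive rows are joined by chords, and it is drawn in a disc containing no other part of $L$.}

\begin{proof}[Subproof]
Walking across $L$ from the distant vertex, we meet arcs $R_1,\dots,R_m$ of $L$ through faces $f_1,\dots,f_{m-1}$. The arcs are distinct, since each separates $\Delta$. Direct them all to the right. To the right of $f_i$, regular faces form a ladder between $R_i$ and $R_{i+1}$.

Let $c_i^0$ be the first chord of this ladder. Let $c_i^{j+1}$ be its first chord whose ends lie strictly to the right of the ends of $c_{i-1}^j,c_i^j,c_{i+1}^j$ on $R_i$ and $R_{i+1}$. Each face before $c_i^{j+1}$ shares a vertex with a face before one of those three chords. So each step increases the distance from the starting faces by at most one, and we can take as many steps as we wish inside $\Delta$.

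For each $j$ the chords $c_i^j$, joined along the rows, form a column. These columns are disjoint. Choose $m$ of them with the same sequence of gains, and switch along the rows.
\end{proof}

Keep only the chords of the grid, and ignore the paths of $L$ that miss it. The rest of $L$ consists of {\sl ears}, each joining two of the $2m$ row ends, and at most $2k$ {\sl tails}, each joining a row end to an end of $L$. Since $L$ is clean, no ear joins two ends that are consecutive around the grid.

Contract the disc to a point and apply Euler's formula again. The ears fall into boundedly many bands of parallel ears. So the cyclic order of the row ends is divided into boundedly many intervals, each of which is the end of a tail or is matched monotonically with another interval.

Take one example for each $m$. Pass to a subsequence in which this description, the names of the ends of $L$, and the gains of the tails are constant. The gains of the ears in each band form a word over $\Lambda$. By Higman's Lemma there are examples with $m\ll m'$ such that each word of the first is a subsequence of the corresponding word of the second.

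In the second example keep the tails and the selected ears. The rows of the first example prescribe a non-crossing matching of their ends, which can be routed through the larger grid with zero gains. The resulting paths have the same pattern as in the first example, and the same gains, which are zero. They omit an ear, contradicting vitality.
\end{proof}

\begin{lem}\label{vital}
A graph with a vital linkage of order at most $k$ has tree-width bounded in terms of $\Lambda$ and $k$.
\end{lem}

\begin{proof}
Delete loops. If $|\Lambda|$ chords span edge-disjoint subpaths of one path of $L$, then some of them have total gain zero and give an equivalent linkage. So fewer than $|\Lambda|$ edges of that path meet the spans of all its chords. After deleting these edges we may assume that $L$ is clean.

Suppose that the tree-width is huge. By Lemma \ref{clique} there is no $K_t$-minor, so we apply Theorem \ref{structure} and delete the vertices it specifies. Boundedly many of the vortices that are not large have an end of $L$ outside $G_0$. Delete their vertices outside $G_0$. As $L$ is clean, each other such vortex consists of subpaths of $L$ and, possibly, chords from a single subpath to the third shared vertex. So it can be drawn in its disc and added to $G_0$.

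Now $G_0$ has huge tree-width after a cycle is added around each large vortex. Otherwise, inserting the adhesion sets would give a tree-decomposition of bounded adhesion in which each part is bounded or lies in a vortex, contrary to the last property in Theorem \ref{structure}. Hence $G_0$ has a huge wall in a disc containing no large vortex and no end of $L$.

Cut a hole in the surface for each large vortex, and a small hole at each remaining end of $L$. Call the non-trivial components of $L\cap G_0$ {\sl arcs}, and discard the other vertices of $G_0$ from the drawing. After a small perturbation, the arcs meet the boundary exactly in their ends. An {\sl ear} is a subpath of $L$ in a large vortex that joins two arcs. For any segment of the boundary, at most $2\alpha$ ears have exactly one end in it.

Let $\Delta$ be a disc bounded by one or two arcs and as many boundary segments. Let $J_\Delta$ consist of the graph drawn in $\Delta$ and the ears with both ends in $\Delta$. Then $L\cap J_\Delta$ spans $J_\Delta$ and has bounded order.

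Suppose that some vertex of $\Delta$ is at distance more than $2s+1$ from the boundary of $\Delta$. Walking across $L$ from it, we meet $s$ arcs, and the walk is surrounded by $s$ disjoint cycles. Each of these arcs meets each of these cycles, so $J_\Delta$ has tree-width at least $s-1$. Fix $s$ so large that Theorem \ref{unique} then gives a different linkage in $J_\Delta$ with the same pattern. By Lemma \ref{zerosum}, there are only boundedly many disjoint discs of this kind.

Call an arc {\sl deep} if it has a vertex at distance more than $6s+6$ from the boundary of the surface. In a fixed compact surface, any large family of disjoint arcs has a large subfamily that either cuts off pairwise disjoint discs or is pairwise parallel. If many deep arcs cut off disjoint discs, walk $2s+2$ steps into each disc from a distant vertex of its arc. The vertex reached is far from the boundary of that disc. If many deep arcs are parallel, use the rectangles spanned by disjoint groups of $4s+5$ consecutive ones, and a distant vertex of the middle arc of each group. Both cases contradict the preceding paragraph.

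So there are boundedly many deep arcs. They form a clean vital linkage in the embedded graph that they induce, and this graph contains the central part of the wall. This contradicts Lemma \ref{surface}.
\end{proof}

The following use of a minimal linkage is standard; compare \cite{GM22}.

\begin{lem}\label{minimal}
For all $\Lambda$ and $k$ there is $s$ such that the following holds. Let $H$ be a subgraph and $L$ a linkage of order at most $k$. Suppose that no equivalent linkage in $L\cup H$ has fewer edges outside $H$. Then there are no $s$ disjoint subpaths of $L$ that each meet each of some $s$ components of $H$.
\end{lem}

\begin{proof}
In $L\cup H$, contract the edges of $L\cap H$. Then repeatedly contract an edge of $H$ with exactly one end on $L$, switching first to make its gain zero. Delete what remains off $L$. An equivalent linkage in this minor lifts to $L\cup H$, so it uses all the remaining edges of $L$. Hence the image of $L$ is vital.

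The $s$ components have disjoint images, and each vertex is in at most two images of the subpaths. So the unions of one image of each kind form a bramble of order at least $s/2$. Now apply Lemma \ref{vital}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{essential}]
By the grid theorem there is a huge wall $W$ whose tangle is a truncation of the given one. Apply Theorem \ref{flat}, with $t$ as in Lemma \ref{clique}. In case (1) that lemma finishes the proof, so assume (2).\\

\noindent{\bf Claim 1.} {\sl Some linkage equivalent to $L$ avoids a large subwall of $W$.}

\begin{proof}[Subproof]
Delete the at most $a$ specified vertices from $G$ and $L$. Choose $L$, in its equivalence class, with the fewest edges outside the union of all the specified cycles. Ignore the $K_i$ that contain an end of $L$. With $s$ as in Lemma \ref{minimal}, fewer than $s$ components of $L\cap K_i$ meet $W_i$. Let $J_i$ be the union of $W_i$ and these components, and let $Y_0\subseteq\Omega_i$ be the set of their ends.

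Take a separation $(A,B)$ of $J_i$ of least order with $Y_0$ in the side $A$ that is small for $W_i$, and put $Y=V(A\cap B)$. By Menger's Theorem, $Y$ is linked to $Y_0$ in $A$. By Theorem \ref{rooted}, $Y$ is linked in $B$ to the first column of a large grid. This orders $Y$, and every non-crossing matching within $Y$ can be routed in $B$ while avoiding a large subwall.

The maximal subpaths of $L$ in $B$ form such a matching. For if two of them crossed, then $B$ would realize all three pairings of their four ends. Then $K_i$ would realize all three pairings of four vertices of $\Omega_i$, giving two crossing paths. So $J_i$ has a linkage with the same pattern as $L\cap J_i$ that avoids a large subwall. Apply Lemma \ref{zerosum} and restore the deleted vertices.
\end{proof}

Take a large balanced grid model in this subwall. Suppose that the essential vertices include an independent set of size $m$, where $m$ is large in terms of $\Lambda$ and $k$. By Theorem \ref{rooted}, we obtain a subgrid $W'$ and disjoint paths $T_1,\dots,T_m$ outside it. Each $T_i$ starts at a neighbour of the left end of row $i$ of $W'$ and ends at an essential vertex.

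Among the equivalent linkages avoiding $W'$, choose $L$ with the fewest edges outside $\bigcup T_i$. Switch so that $L$ and $W'$ have zero gains. We modify $L$ repeatedly, keeping it equivalent and keeping a large set $I$ of indices, initially $\{1,\dots,m\}$.

Each $T_i$ with $i\in I$ meets the current linkage; let $z_i$ be the first vertex met. The vertices $z_i$ will lie on boundedly many surviving subpaths of the original $L$. By pigeonhole and the Erd\H os--Szekeres Theorem, shrink $I$ so that they lie on one such subpath in monotone order, and so that the routes from $W'$ along $T_i$ to $z_i$ all have the same gain.

Let $i,j$ be the extreme members of $I$. Replace the subpath from $z_i$ to $z_j$ by the route along $T_i$, row $i$, the rightmost unused column, row $j$ and $T_j$. This route has gain zero. Remove $i,j$ from $I$. Later routes are nested inside this one, so they are disjoint from it.

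After $s$ steps, with $|I|\ge s$, the interiors of the removed subpaths are disjoint and each meets every $T_i$ with $i\in I$. This contradicts Lemma \ref{minimal}.
\end{proof}

\section{The Large Branch-width Case}
In this section we bound the branch-width of $M$. First we show that balanced cycles determine almost all of a labelling.

\begin{lem}\label{generate}
For each finite abelian group $\Lambda$ there is $c$ such that the following holds. Let $G$ be a $2$-connected $\Lambda$-labelled graph with a tangle of large order. Then there are at most $c$ pieces such that the signed cycles avoiding them lie in a group generated by the signed balanced cycles and $c$ further signed cycles.
\end{lem}

\begin{proof}
For each piece and each gain of a terminal path in it, choose one such path. Regard the chosen paths as the edges of a graph $K$, whose simplification is the torso. While $K$ has at least five vertices, repeat the following operations on an edge $e$ in a balanced cycle, provided that the simplification stays $3$-connected. Either delete $e$, or, if $e$ has no parallel edge, switch its gain to zero and contract it.

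Suppose that the process stops with at least five vertices, and let $C$ be a balanced cycle. Its edges have no parallel edges, and are neither deletable nor contractible. By Bixby's Lemma \cite{Oxley}, each has an end of degree three in the simplification. If two edges at a vertex of degree three are non-contractible, then their other ends are adjacent and have degree three \cite{AES}. The edges leaving such a triangle are contractible, so $C$ is a triangle.

But a large $3$-connected graph has a large wheel or $K_{3,r}$ as a minor \cite{OOT}, and hence, by pigeonhole, a balanced cycle of length at least four. So the final graph has boundedly many vertices. Parallel edges in it have distinct gains, apart from duplicates that may also be deleted. Thus it has bounded size.

It follows that the signed cycles of $K$ are generated by balanced cycles and boundedly many others. Also, only boundedly many edges of $K$ are in no balanced cycle, since such edges are never removed. Exclude the pieces containing them. In every other piece, a terminal path differs from the chosen path of the same gain by a difference of two balanced cycles of $G$. A signed cycle inside a piece is an integer combination of differences of terminal paths. The lemma follows.
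\end{proof}

Let $J$ be a subgraph and $Z$ a set of vertices that meets every cycle of $J$, such that all vertices of $J$ outside $Z$ have degree two. Then $J-Z$ is a linkage. Replacing it by an equivalent linkage that avoids $Z$ gives a {\sl copy} of $J$. If $|Z|$ and the degrees in $J$ are bounded, then by Theorem \ref{essential} the vertices lying in every copy form a $c$-small set, for a bounded $c$.

\begin{lem}\label{large}
The branch-width of $M$ is bounded in terms of $\Gamma$.
\end{lem}

\begin{proof}
Suppose that $M$ has huge branch-width. In this proof {\sl bounded} means bounded in terms of $\Gamma$ alone, and {\sl small} means $c$-small for a bounded $c$. We use an integer $m$ that is much larger than all these bounds, and the branch-width is much larger than $m$.

An {\sl obstacle} is a non-graphic restriction of $M$ with no coloops and with corank at most five. By Tutte's excluded-minor theorem, every non-graphic restriction contains an obstacle. Choose an element $x$ outside some obstacle, and let $G$ represent $M\del x$. Then $G$ has a huge wall $W$, whose tangle we use. Up to $2$-isomorphism, $G$ is connected and all blocks other than its large block $G_b$ meet $G_b$ in the same vertex.

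In $G$, an obstacle has no vertex of degree one and has cycle rank at most six. Its copies are obstacles. So some obstacle $J$ misses a vertex $u_0$ of $G_b$. Let $f$ be an edge of $G_b$ at $u_0$.\\

\noindent{\bf Claim 1.} {\sl At least one of the following holds.
\begin{itemize}
\item[(I)] After deleting any three vertices, $G$ still contains an obstacle.
\item[(II)] For some bounded set $Z_0$, the large block $K_0$ of $G-Z_0$ is balanced.
\end{itemize}}

\begin{proof}[Subproof]
Apply Lemma \ref{gridpaths} to a balanced grid in $W$, with $\Sigma=\{0\}$, twenty paths and eight rows. Its second outcome is (II). In the first outcome, after deleting three vertices we can still use two of the paths, the columns at their ends, two further columns outside these, and three inner rows.

They give a minor consisting of a wheel with four spokes and zero gains, together with two edges of non-zero gain that pair the rim vertices. These two edges and the four spokes form a circuit. In a graph containing this wheel, no cycle contains all four spokes. So the minor is non-graphic.
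\end{proof}

\noindent{\bf Claim 2.} {\sl There are disjoint paths $V_1,\dots,V_m$ in $G_b$ and non-trivial subpaths $S_i\subseteq V_i$ as follows. The union $S$ of their edge sets avoids $J$ and $f$, and deleting any of the $S_i$ leaves $G_b$ $2$-connected. The interior vertices of $S_i$ have degree two in $G_b$. The two halves of $V_i$ on either side of $S_i$ cross many rows of $W$ that avoid $S$, one half above $S$ and the other below.}

\begin{proof}[Subproof]
Project $W$ to the torso of $G_b$, and take $m$ disjoint subwalls side by side in its middle. As $J$ has bounded cycle rank, each contains a piece $P_i$ with no edge of $J\cup f$. Route $V_i$ through $P_i$, and continue it up and down along a column.

The torso remains $2$-connected when all the $P_i$ are deleted. Indeed, a small side of order at most one contains at most one end of one $P_i$, since the half starting at such an end must pass through the separator. It would therefore give a separation of the torso of order at most two. Now restore each $P_i$ by ears, and let $S_i$ be the last ear. Reroute $V_i$ inside $P_i$ to contain $S_i$.
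\end{proof}

A small side of order $c$, in $G$ or in $G-S$, meets at most $c$ of the paths $V_i$ and at most $c$ of these rows. So sets that are small in $G-S$ are small in $G$.

Choose one connected representation of each of $M\del f$, $M/f$ and $M\del E(S_i)$, for $1\le i\le m$. For such a representation $H$, let $G_H$ be the corresponding minor of $G$. Thus $H\del x$ and $G_H$ represent the same matroid. (In deleting $S_i$ we also delete its interior vertices.)\\

\noindent{\bf Claim 3.} {\sl There is a small side $A$ of bounded order, containing $f$ and all blocks other than $G_b$, with the following properties, where $U=V(G)-V(A)$. Each chosen $H$ can be oriented so that the signed star in $G_H$ of every vertex of $U$ is a signed bond of $H$. Moreover, every balanced cycle of $G_H$ that avoids the edges of $A$ and has at most one vertex outside $U$ is a balanced cycle of $H$, with the same signs.}

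\begin{proof}[Subproof]
We enlarge $A$ several times. Each time we also add the small components of $G-V(A)$ and the edges with both ends in $V(A)$, so that $G-V(A)$ is connected. Begin with the piece containing $f$ and the blocks other than $G_b$. Then stars of vertices of $U$ are bonds of $G_H$.

We first show that they are bonds of $H\del x$. Suppose that the complement of a bond of $G_H$ contains an obstacle. Then it is a hyperplane of $L(H\del x)$ that is unbalanced in $H$, so it is a hyperplane of $M(H\del x)$. An obstacle avoiding $u_0$ is unaffected by contracting $f$.

In case (I), this applies to every bond contained in a star of $G_H$. So the cut space of $G_H$ is contained in that of $H\del x$. The dimensions are equal, so the two graphs have the same cycles.

Otherwise (II) holds. Let $Z$ consist of $Z_0$, $u_0$, and boundedly many vertices of $J$ chosen so that copies of $J$ are defined. Consider the copies of $J$ in $G-S$. Add to $A$ the set $Z$ and the vertices that lie in all these copies. Also add the attachment vertex of each bridge of $K_0$ in $G-Z_0$ that contains a vertex of $Z$ or an end of $J-Z$. Now each $v\in U$ is avoided by an obstacle in $G-S-u_0$, so its star is a bond of $H\del x$. If $v\in V(K_0)$, this obstacle also avoids all bridges of $K_0$ attached at $v$.

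Let $Y$ be a balanced subgraph of $G_H$ that avoids the edges of $A$ and has at most one vertex outside $U$. A cycle of $H$ in $Y$ meets each star at $U$ evenly, so it is an even subgraph of $Y$. Each cycle of $Y$ is a circuit, and so contains a cycle of $H$. Hence
\begin{equation}\label{same}
\text{$Y$ has the same cycles in $G_H$ and in $H$, and they are balanced in $H$.}
\end{equation}

Next we deal with $x$. Let $H$ represent $M\del f$. Since $M$ is cosimple, $H\del x$ is connected. Let $K$ be the large block of $G-V(A)$. In case (II), switch so that $K_0$, which contains $K$, has zero gains.

A {\sl leg} is a path from $K$ to $V(A)$ that is internally disjoint from both. Every edge outside $A\cup K$ is on a leg. Two legs are {\sl mates} if they have the same gain, the same end in $V(A)$, and different ends in $K$. Legs without mates start at boundedly many vertices of $K$. So the set $A_1$ of edges lying neither in $K$ nor in a leg with a mate is small.

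The union of $K$ and two mates has the same cycles in $G$ and $H$, by \eqref{same} in case (II) and by the above in case (I). So in $H$ the two mates form a path with both ends on $K$. Hence the ends of $x$ are joined in $H\del x$ by a walk made of edges of $A_1$, edges of at most two pairs of mates, and one path of $H$ in $K$.

Since $K$ has the same cycles in both graphs, this last path consists of a path of the torso of $K$ and parts of at most two pieces. Thus the set of vertices whose stars in $G$ are crossed an odd number of times by the walk is small. Add it to $A$.

For $v\in U$, the ends of $x$ are now on the same side of $\delta(v)$ in $H$. Since the complement of $\delta(v)$ is unbalanced, it spans $x$. So $\delta(v)$ is a cocircuit of $M$. Now let $H$ be any chosen representation. If $x$ joined the two sides of the bond $\delta(v)$ of $H\del x$, then the complement of this star would be spanning in $L(H)$. This is impossible, as the star is a non-empty union of cocircuits of $L(H)$. So it is a bond of $H$.

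It remains to match the signs. For $v\in U$ and $e\in\delta(v)$, let $\epsilon(v,e)$ be the product of the signs of $e$ in the signed star of $G_H$ and in the signed bond of $H$. Give an edge $e=vw$ within $U$ the sign $\epsilon(v,e)\epsilon(w,e)$. If every cycle within $U$ has positive sign, then negating some bonds and reversing some edges makes all $\epsilon(v,e)$ equal to $1$.

A cycle that is also a cycle of $H$ is positive, by orthogonality. This covers case (I), and in case (II) it covers the cycles in $K_0$. Any other cycle $C$ lies in a bridge of $K_0$ attached at a vertex of $U$, so some obstacle avoids $V(C)$. Contracting all edges not incident with $V(C)$ then gives the same graphic matroid in $G_H$ and in $H\del x$. By Whitney's Theorem their signed bonds agree up to reorientation, so $C$ is positive.

Finally, the signed vector of a cycle as in the claim is determined by orthogonality to the stars at $U$. So the last assertion follows from \eqref{same}.
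\end{proof}

Since $M$ is cosimple and stars at $U$ are cocircuits, each $S_i$ avoiding $V(A)$ is a single edge $e_i$.

Let $G^\circ$ be obtained from $G-S$ by deleting the edges of $A$ and identifying $V(A)$ to one vertex $\zeta$. Let $Z_A$ be the bounded set of vertices of $A$ incident with other edges. Label $G^\circ$ by $\Gamma\oplus\Z_n^{Z_A}$, where the second coordinate of an edge is its boundary in $G$ restricted to $Z_A$. Then the balanced cycles of $G^\circ$ are cycles of the kind described in Claim 3.

Since $G_b-S$ is $2$-connected, the blocks of $G^\circ$ other than its large block all contain $\zeta$, and their union is small. Apply Lemma \ref{generate} to the large block. Let $A'$ be the union of $A$, those other blocks, and the excluded pieces. It is small, and it shares boundedly many vertices with $B:=E(G)-E(A')$. Let $G^*$ be the graph on $B$ obtained by identifying $V(A')$ to one vertex, and let $\mathcal F$ be its cycle space over $\Z_n$.

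Call $i$ {\sl good} if $V_i$ avoids $V(A')$. All but boundedly many indices are good. Choose one row above $S$ and one below, both avoiding $V(A')$, and switch them to have zero gains. Each good $V_i$ contains a path through $e_i$ between these rows. For each gain of such a path, {\sl reserve} one good index with that gain. Every other good $i$ then gives a balanced cycle $C_i$ through $e_i$ that avoids $V(A')$ and has one other edge in $S$, which is reserved.

Let $\mathcal N$ be the group of chains generated by the signed balanced cycles of $G^\circ$ and the signed cycles $C_i$. Put $\Lambda=\mathcal F/(\mathcal F\cap\mathcal N)$.\\

\noindent{\bf Claim 4.} {\sl The group $\Lambda$ has bounded size.}

\begin{proof}[Subproof]
Consider the chains in $\mathcal F$ that have zero boundary on $U$ and vanish on each $S_i$ for which $i$ is reserved or not good. They form a subgroup of bounded index. Modulo the $C_i$, each is a sum of cycles of the large block of $G^\circ$ that avoid the excluded pieces. Now use Lemma \ref{generate}.
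\end{proof}

Label $G^*$ by $\Lambda$ so that the gain of each signed cycle is its class. For $Y\subseteq B$, let $\mathcal F(Y)$ be the group of chains in $\mathcal F$ supported on $Y$, and let $\Lambda(Y)$ be its image in $\Lambda$.

Consider the subgraphs of $G^*$ that have cycle rank at most $5+\log_2|\Lambda|$ and no vertex of degree one, except possibly the identified vertex. Suppress their other vertices of degree two, and record the resulting labelled graph and the position of the identified vertex. Boundedly many {\sl shapes} arise. Fix one subgraph of each shape. By Theorem \ref{essential}, each vertex outside some small set is avoided by a copy of each of them.

So we can choose a good unreserved $i$ such that, with $e=e_i$,
\begin{equation}\label{irrelevant}
\text{every shape that occurs in $G^*$ also occurs in $G^*\del e$.}
\end{equation}
Each group $\Lambda(Y)$ is generated by at most $\log_2|\Lambda|$ fundamental cycles of a spanning forest of $Y$. Hence
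\begin{equation}\label{groups}
\text{for each $Y\subseteq B$ there is $Y'\subseteq B-e$ with $\Lambda(Y')=\Lambda(Y)$.}
\end{equation}

Let $H$ be the chosen representation of $M\del e$. We now copy $e$ from $G$ into $H$.\\

\noindent{\bf Claim 5.} {\sl There is a $\Gamma$-labelled graph $H^+$ with $L(H^+)\del e=M\del e$ such that the signed stars of $G$ at $V(G)-V(A')$ are signed bonds of $H^+$, and $h_{H^+}$ vanishes on $\mathcal N$.}

\begin{proof}[Subproof]
Extend $h_H$ to $e$ by requiring it to vanish on the signed cycle $C_i$. By Claim 3, the extension vanishes on $\mathcal N$. Reducing its boundary part modulo two gives a binary extension $R$ of $M(H)$ by $e$. The stars at $V(G)-V(A')$ are cocycles of $R$. Whether a cycle modulo two of $G^*$, together with a given set of elements outside $B$, is a cycle of $R$ depends only on that set and on the class of the cycle in $\Lambda/2\Lambda$.

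Suppose that $R$ is not graphic. Then it has a non-graphic restriction $X$ with no coloops and with corank at most five. In $G^*$ the subgraph $X\cap B$ has no vertex of degree one, except possibly the identified vertex. Its cycle rank is at most $5+\log_2|\Lambda|$, since its cycles modulo two with class zero are cycles of $R|X$.

By \eqref{irrelevant}, replace $X\cap B$ by a subgraph of the same shape avoiding $e$. The two restrictions of $R$ are series extensions of the same matroid. So $R\del e=M(H)$ is non-graphic, which is absurd.

Hence $R=M(H^+)$ for a graph $H^+$ such that $H^+\del e$ is $2$-isomorphic to $H$. Transfer the orientation and gains of $H$. Then $C_i$ is a cycle of $H^+$. By orthogonality to the stars, its signs along the path $C_i-e$ agree with those in $G$. Orient and label $e$ so that the signed cycle is the same as in $G$ and is balanced. The signed stars are orthogonal to all signed cycles of $H^+$, and the claim follows.
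\end{proof}

Let $H'$ be $H^+$ or one of the chosen representations of $M\del f$ and $M/f$. Let $X\subseteq E(H')-B$ and $Y\subseteq B$. The signed stars at $V(G)-V(A')$ are signed bonds of $H'$ that avoid $X$. So they define a homomorphism from $\langle X\cup Y\rangle$ onto the group of boundaries of chains on $Y$ in $G^*$, and its kernel is $\langle X\rangle+h_{H'}(\mathcal F(Y))$. Since $h_{H'}$ vanishes on $\mathcal N$, it follows that
\[r_{L(H')}(X\cup Y)-r_{G^*}(Y)\]
depends only on $X$ and $\Lambda(Y)$.

The same is therefore true of $r_M(X\cup Y)-r_{G^*}(Y)$ for every $X\subseteq E(M)-B$: use $M\del f$ if $f\notin X$, and $M/f$ if $f\in X$. Given $X$ and $Y$, choose $Y'$ by \eqref{groups}. The matroids $M$ and $L(H^+)$ give the same rank to $X\cup Y'$, as this set avoids $e$. So they give the same rank to $X\cup Y$. Hence $M=L(H^+)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
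By Lemma \ref{large}, the excluded minors of $\LL$ have bounded branch-width. By Lemma \ref{bounded}, they have bounded size.
\end{proof}

\end{document}
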